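# On the Fermi Liquid to Polaron Crossover at Low Carrier Density: Double Exchange and Exponentially Large Magnetoresistance

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve, in the limit of low carrier density $n$, the dynamical mean field equations of Millis, Mueller and Shraiman for double exchange electrons coupled to classical Jahn-Teller oscillators. The solution also covers the one-orbital breathing-mode model. We obtain the free energy and an exact expression for the activation energy of the resistivity. For all couplings $27/(8\sqrt2)<\lambda<27/8$ and all sufficiently small $n$, we prove that the equilibrium state changes discontinuously from a degenerate metal to a polaronic insulator at a temperature of order $nt$, where $t$ is the hopping. The resistivity jumps by a factor of at least $e^{c/n}$, with $c>0$. Above the transition, a field with Zeeman energy of order $nt$ lowers the resistivity by a factor of the same form. The magnetoresistance of the model is therefore unbounded, even in fields arbitrarily small compared with the hopping.

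## I. Introduction

In the manganites $Re_{1-x}A_x\mathrm{MnO}_3$ a magnetic field which is tiny on the scale of the bandwidth can change the resistivity by orders of magnitude. Double exchange by itself is too weak to do this [1]. Millis, Mueller and Shraiman (MMS) added a Jahn-Teller coupling and solved the resulting dynamical mean field equations numerically [2,3]. Spin disorder narrows the band and favors polarons, and aligning the spins releases the carriers.

At one electron per site MMS obtained a resistivity which rises by about an order of magnitude on cooling and then falls continuously in the ferromagnetic phase. At $n=0.75$ and $n=0.5$ the effect was much weaker. They concluded that in their model the magnetoresistance at $n\ne1$ cannot match that at $n=1$. They also noted that the fields required were too large.

Larger effects were later found by Monte Carlo simulation of finite clusters. Vergés, Martín-Mayor and Brey found a first order metal-insulator transition in a one-orbital model [4]. Kumar and Majumdar showed that quenched disorder enhances the resistivity peak [5]. Şen *et al.* observed that the magnetoresistance grows strongly as the density is reduced from $0.3$ to $0.1$ [6]. With two orbitals and superexchange, Şen, Alvarez and Dagotto obtained a first order transition and a magnetoresistance ratio of about $10^4\%$ [7].

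Analytic work has used trial states or effective models. Emin, Hillery and Liu proposed that spin disorder can collapse a polaron abruptly [8]. Röder, Zang and Bishop [9] and Narimanov and Varma [10] gave variational treatments. The free energy of Ref. [10], in which spin entropy competes with an itinerant and a polaronic minimum, anticipates the structure of Eq. (10) below. Exponential sensitivity to field occurs in the bipolaron theory of Alexandrov and Bratkovsky [11] and in the two-fluid model of Ramakrishnan *et al.* [12]. In both, the localized and mobile species are part of the starting point. Without double exchange, the dynamical mean field theory of one polaron was solved by Ciuchi *et al.* [13], and its transport was studied by Fratini and Ciuchi [14].

In this paper we show that the original MMS equations contain an arbitrarily large magnetoresistance, and we calculate its exponent. We add no interaction and assume no form for the distribution of spins and distortions. The results concern the solution of lowest free energy. To our knowledge neither the unboundedness nor the exponent has previously been derived from these equations.

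Section II defines the model. Section III describes the physics and states two theorems, which are proved in Sections IV and V. Section VI is a conclusion. Three Appendices treat the Green function, the variational principle and the band edge.

## II. Model and Approximations

The Hamiltonian is
$$
H=-\sum t^{ab}_{ij}d^\dagger_{ia\alpha}d_{jb\alpha}
-J_H\sum_i \vec S_i\cdot d_i^\dagger\vec\sigma d_i
+\gamma\sum_i \vec r_i\cdot d_i^\dagger\vec\tau d_i
+\frac k2\sum_i r_i^2-h\sum_i\cos\theta_i . \tag{1}
$$
The approximations are those of Ref. [3]. The core spins and oscillators are classical, and $J_H\to\infty$. We use dynamical mean field theory [15] with the density of states $\mathcal D(\epsilon)=\sqrt{4-\epsilon^2}/2\pi$, in units $t=1$. We consider spatially uniform states at fixed density $n$, without orbital order and with axial spin symmetry. The coupling is $\lambda=\gamma^2/kt$.

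Equation (1) has $N=2$ orbitals. We treat in parallel the case $N=1$, in which a scalar breathing mode couples to the charge. MMS argued that a one-orbital description should emerge when breathing distortions and Coulomb repulsion are included. Particle-hole symmetry maps $n$ to $N-n$, so our results apply to dilute holes as well as to dilute electrons.

A site is described by $u=\cos\theta$ and by the depth $v$ of its level. For $N=2$ the depths are $\pm v$, and all distributions are taken even in $v$. Without electrons or field the distribution is
$$
P_0(dv\,du)\propto |v|^{N-1}e^{-v^2/2\lambda T}\,dv\,du . \tag{2}
$$

Let $\langle\cdot\rangle$ denote the average over the actual distribution $P$, and let $\mathbf w=(w_\uparrow,w_\downarrow)=\frac12(1+u,1-u)$. The Green function $g$ of a site and its spin-resolved average $\mathbf G=(G_\uparrow,G_\downarrow)$ satisfy
$$
g(z;v,u)=\frac1{-v-z-\mathbf w\cdot\mathbf G(z)},\qquad \mathbf G=\langle\mathbf w g\rangle . \tag{3}
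$$
Here $z=\omega+i\eta$ is measured from the band center, and signs are chosen so that $\mathrm{Im}\,g>0$ for $\eta>0$. The spectral function is $A(\omega)=\mathrm{Im}\langle g(\omega+i0)\rangle/\pi$, and $\mathcal N(\omega)=\int_{-\infty}^\omega A$. The density is $n=N\int Af$, where $f$ is the Fermi function at chemical potential $\mu$.

The distribution is determined by
$$
P=\frac{P_0}{Z}\,e^{(hu+B_N)/T},\qquad
B(v,u)=\frac1\pi\int d\omega\,f(\omega)\arg g(\omega+i0;v,u), \tag{4}
$$
with $B_1=B$ and $B_2(v,u)=B(v,u)+B(-v,u)$. Equations (3) and (4) are the mean field equations of Ref. [3]. The quantity called $b_0+b_1\cos\theta$ there is $z+\mathbf w\cdot\mathbf G$, and we have written the Matsubara sum as a real-frequency integral.

These equations may have several solutions. An *equilibrium state* is a global minimizer of the free energy
$$
\begin{aligned}
F[P]&=T\,I[P]-h\langle u\rangle+F_{el},\qquad I[P]=\langle\ln (P/P_0)\rangle,\\
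F_{el}&=\max_\mu\Big[\mu n-N\!\int f\mathcal N\,d\omega\Big].
\end{aligned} \tag{5}
$$
Appendix B shows that minimizers exist and obey Eq. (4).

The lattice Green function for spin $\alpha$ is $(\epsilon+G_\alpha+1/G_\alpha)^{-1}$. Up to a constant, the dc limit of the conductivity used by MMS is therefore
$$
\sigma=\frac1\rho=N\sum_\alpha\int d\omega\,(-f')K_\alpha, \tag{6}
$$
where
$$
K_\alpha=\int d\epsilon\,\mathcal D(\epsilon)\Big[\mathrm{Im}\frac1{\epsilon+G_\alpha+1/G_\alpha}\Big]^2
=\frac{(\mathrm{Im}\,G_\alpha)^2\,(1+|G_\alpha|^2)}{(1-|G_\alpha|^2)\,|1-G_\alpha^2|^2}. \tag{7}
$$

Below, $x_+=\max(x,0)$, and $c,C$ denote positive constants independent of $n$ and $T$. Statements about boundary values at $\eta=0$ are meant for almost every $\omega$.

## III. Qualitative Behavior and Results

At small $n$ and $T$ almost all sites are nearly undistorted. Let their spins have density $p(u)$ with respect to $du/2$. Define the magnetization $m(p)=\langle u\rangle_p$ and the entropy cost $S(p)=\langle\ln p\rangle_p$.

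Let $\mathbf G^p$ solve Eq. (3) with $v\equiv0$, and let $-W(p)$ be the bottom of its spectrum. Appendix A shows that $\sqrt2\le W\le2$. A site with spin $u$ binds a state at $\omega\le -W$ when its depth is
$$
V(\omega,u)=-\omega-\mathbf w\cdot\mathbf G^p(\omega).
$$
The smallest such depth is
$$
V(\omega)=-\omega-\max_\alpha G^p_\alpha(\omega)\ \ge\ -\omega-1\ \ge\ \sqrt2-1 . \tag{8}
$$
The polaron energy and the lowest energy of one carrier are then
$$
E_\lambda(p)=\min_{\omega\le -W}\Big[\omega+\frac{V(\omega)^2}{2\lambda}\Big],\qquad
e_\lambda(p)=\min\{-W(p),E_\lambda(p)\}. \tag{9}
$$

The carriers supply an energy of order $n$ per site, so they can order the spins strongly only for $T\lesssim n$. Ordering the spins, however, changes the binding energy of each polaron by an amount of order one. The corresponding Boltzmann exponent is of order $1/n$. The first theorem makes this precise.

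**Theorem 1.** *Fix $\lambda>0$ and let $T\to0$ with $n/T\to\nu\in[0,\infty)$ and $h/T\to y\in[0,\infty)$. For any choice of equilibrium states,*
$$
\frac FT\to\min_p\Phi(p),\qquad \Phi(p)=S(p)-y\,m(p)+\nu\,e_\lambda(p). \tag{10}
$$
*Every subsequence has a further subsequence along which the spin distribution converges weakly to a minimizer $p$ of $\Phi$. Along it $\mu-T\ln n\to e_\lambda(p)$ and*
$$
T\ln(n\rho)\to e_{\lambda/2}(p)-e_\lambda(p). \tag{11}
$$

The activation energy is thus the change in the one-carrier energy when the coupling is halved. It is positive exactly when $E_\lambda<-W$. At large $\lambda$ it behaves as $\lambda/4$, which is Holstein's value of half the polaron energy [16].

For fully ordered spins the polaron lies above the band edge by $\delta_F$, and for fully disordered spins it lies below the band edge by $\delta_P$, where
$$
\begin{aligned}
\delta_F&=\min_{V\ge1}\Big[\frac{V^2}{2\lambda}-\frac{(V-1)^2}{V}\Big],\\
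\delta_P&=\max_{V\ge1/\sqrt2}\Big[\frac{(V-1/\sqrt2)^2}{V}-\frac{V^2}{2\lambda}\Big].
\end{aligned} \tag{12}
$$
Since $\min_{V>s}V^3/(V-s)^2=27s/4$, both are positive exactly when
$$
\frac{27}{8\sqrt2}<\lambda<\frac{27}{8}. \tag{13}
$$
The endpoints are the self-trapping threshold of Ref. [13] for hoppings $t/\sqrt2$ and $t$. At $\lambda=3$, for example, $\delta_F\approx0.14$ and $\delta_P\approx0.26$.

Let $\Pi=P\{|v|>1/5\}$ be the fraction of strongly distorted sites, and write $\tau=T/n$ and $b=h/n$.

**Theorem 2.** *(a) Fix $\lambda>0$ and a compact set of $(\tau,b)$ with $\tau>0$, $b\ge0$. There are $n_0,c,C>0$ such that for $n<n_0$ every equilibrium state is of one of two kinds:*
$$
\begin{array}{lll}
\text{metal:}& c\,n^{-2/3}\le\rho\le C\,n^{-2/3}, & \Pi\le e^{-c/n};\\[2pt]
\text{insulator:}& e^{c/n}\le\rho\le e^{C/n}, & cn\le\Pi\le Cn .
\end{array}
$$

*(b) Let $\lambda$ satisfy Eq. (13), fix $\tau$ and $b$, and let $n$ be sufficiently small. Every equilibrium state is a metal if*
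$$
\tau\ln\big(1+\min\{2/\tau,\,1/b\}\big)<\delta_F . \tag{14}
$$
*Every equilibrium state is an insulator if $b=0$ and $\tau>1/(12\delta_P)$.*

*(c) Let $\lambda$ satisfy Eq. (13), and let $T\to0$ with $n/T\to0$. Then for $h=T/\delta_F$,*
$$
\frac{\rho(T,0)}{\rho(T,h)}=\exp\frac{\delta_P+o(1)}{T}. \tag{15}
$$

**Corollary.** *Let $\lambda$ satisfy Eq. (13). For every sufficiently small $n$, the zero-field resistivity jumps by a factor of at least $e^{c/n}$ at a temperature of order $n$. For fixed $\tau>1/(12\delta_P)$ and small $n$, the field $h=\tau n/\delta_F$ gives*
$$
e^{c/n}\le\frac{\rho(\tau n,0)}{\rho(\tau n,h)}\le e^{C/n}.
$$

## IV. Low Density

In this section we prove Theorem 1. Call a sequence of distributions *nearly undistorted with limit $p$* if $\langle v^2\rangle\to0$ and the spin marginals converge weakly to a density $p$. Appendix A shows that then $A\to A^p$ weakly, and that
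$$
\mathbf G(\omega+i\eta)\to\mathbf G^p(\omega)\quad\text{uniformly for }\omega\le -W \tag{16}
$$
as one proceeds along the sequence and $\eta\to0$.

Appendix B shows that the equilibrium states in Theorem 1 satisfy
$$
I[P]=O(1),\qquad \langle v^2\rangle=O(T). \tag{17}
$$
Bounded entropy makes the spin marginals uniformly integrable. Every subsequence therefore has a nearly undistorted subsequence.

### A. States below the band

Fix $\delta>0$ and $0<\kappa\le1/10$. Call a site *resonant* at $\omega$ if $|v-V(\omega,u)|<2\kappa$. By Eq. (8), resonant sites have $v>1/5$.

**Lemma 1.** *Far enough along a nearly undistorted sequence, and uniformly for $\omega\le -W-\delta$ and small $\eta$,*
$$
\mathrm{Im}\langle g\rangle\le C\big(\eta+\langle \mathbf 1_{\rm res}\,\mathrm{Im}\,g\rangle\big), \tag{18}
$$
$$
\mathcal N(\omega)\le P\{v>V(\omega)-2\kappa\}+o(1)\,A(\omega). \tag{19}
$$
*If no site is resonant at $\omega$, then $A(\omega)=0$ and $\mathcal N(\omega)=P\{v>V(\omega,u)\}$.*

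*Proof.* By Eq. (16), nonresonant sites have $|\mathrm{Re}\,g^{-1}|\ge\kappa$. Since $v\to0$ in probability, the matrix $M_{\rm nr}=\langle\mathbf 1_{\rm nr}\mathbf w\mathbf w^T|g|^2\rangle$ converges uniformly to $M^p(\omega)=\langle\mathbf w\mathbf w^T(g^p)^2\rangle_p$. By Appendix A, $\|M^p(\omega)\|\le\|M^p(-W-\delta)\|<1$. The imaginary part of Eq. (3) reads
$$
(1-M_{\rm nr})\,\mathrm{Im}\,\mathbf G=\eta\langle\mathbf 1_{\rm nr}\mathbf w|g|^2\rangle+\langle\mathbf 1_{\rm res}\mathbf w\,\mathrm{Im}\,g\rangle ,
$$
which gives Eq. (18).

Next use the counting formula of Appendix B,
$$
\pi\mathcal N=\langle\arg g\rangle-\mathrm{Re}\,\mathbf G\cdot\mathrm{Im}\,\mathbf G . \tag{20}
$$
Sites with $v>V(\omega,u)-2\kappa$ have $\arg g\le\pi$. On the other sites $\arg g\le\mathbf w\cdot\mathrm{Im}\,\mathbf G/\mathrm{Re}\,g^{-1}$. The average of $\mathbf w/\mathrm{Re}\,g^{-1}$ restricted to these sites converges uniformly to $\mathbf G^p$, as does $\mathrm{Re}\,\mathbf G$. The two terms linear in $\mathrm{Im}\,\mathbf G$ therefore cancel up to $o(1)A$, which proves Eq. (19).

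If no site is resonant, Eq. (18) gives $\mathrm{Im}\,\mathbf G=0$. Then $\arg g$ equals $\pi$ for $v>V(\omega,u)$ and vanishes otherwise. ∎

Since $\int\mathrm{Im}\,g\,d\omega=\pi$ for each site, Eq. (18) also gives
$$
\int_{-\infty}^{-W-\delta}A\,d\omega\le C\,\Pi\le 25\,C\langle v^2\rangle . \tag{21}
$$

### B. Free energy

*Upper bound.* Equation (5) implies $F_{el}\le n\omega_0$ whenever $N\mathcal N(\omega_0)\ge n$. Let $q$ be any spin density with $S(q)<\infty$.

The trial distribution $qP_0$ has $I=S(q)$. By weak convergence it has $\mathcal N(-W(q)+\delta)\ge c$ for any fixed $\delta>0$. Hence $\limsup F/T\le S(q)-ym(q)-\nu W(q)$.

Suppose now that $E_\lambda(q)<-W(q)$. Let $\omega_*<-W(q)$ attain the minimum in Eq. (9), and write $v_*=V(\omega_*)=V(\omega_*,u_*)$ with $u_*=\pm1$. Take a mixture of two distributions:

- with weight $1-n$, the distribution $qP_0$ conditioned on $|v|\le\kappa$;
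- with weight $n$, the distribution $P_0$ conditioned on $|u-u_*|\le\kappa$ and $3\kappa\le v-v_*\le4\kappa$ (symmetrized in $v$ if $N=2$).

No site is resonant at $\omega_*$, so Lemma 1 gives $N\mathcal N(\omega_*)=n$ and $F_{el}\le n\omega_*$. By convexity of the relative entropy,
$$
I\le S(q)+\nu(v_*+3\kappa)^2/2\lambda+o(1).
$$
Letting $\kappa\to0$ and combining the two trial states, we find $\limsup F/T\le\inf\Phi$.

*Lower bound.* Take a nearly undistorted subsequence of equilibrium states with limit $p$, and put $e=e_\lambda(p)$. Insert the trial value $\mu=e-2\delta$ in Eq. (5). Frequencies above $e-\delta$ contribute at most $NTe^{-\delta/T}$ to $N\int f\mathcal N$. At lower frequencies we use $f\le1$ and Eqs. (17), (19) and (21). This gives
$$
F_{el}\ge(e-2\delta)n-N\langle\psi(v)\rangle-o(T),
$$
where $\psi(v)$ is the length of the set $\{\omega\le e-\delta:V(\omega)<v+2\kappa\}$.

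By Eq. (8), $\psi=0$ for $v\le1/5$ and $\psi\le v$ otherwise. Since $e\le\omega+V(\omega)^2/2\lambda$, we also have $\psi\le[(v+2\kappa)^2/2\lambda-\delta]_+$. Use the first bound for $v\ge4\lambda$ and the second for $v\le4\lambda$. For small $\kappa$ this gives $\psi\le(1-c)v^2/2\lambda$.

Put $\psi_1=\psi(v)$ and $\psi_2=\psi(|v|)$, so that $N\langle\psi\rangle=\langle\psi_N\rangle$. The bounds just found imply $\int e^{\psi_N/T}dP_0\to1$. The Gibbs inequality at fixed $u$ and the lower semicontinuity of $S$ then yield
$$
I[P]-\langle\psi_N\rangle/T\ge S(p)-o(1).
$$
Letting $\delta\to0$ gives $\liminf F/T\ge\Phi(p)$. This proves Eq. (10) and shows that $p$ is a minimizer.

### C. Spectral function and resistivity

Because $n\to0$ and $A\to A^p$, we have $\limsup\mu\le-W$. We claim that, uniformly in $v$ and $u$,
$$
B(v,u)=B^p(v,u)+o(1),
$$
where $B^p(v,u)$ is the length of the set $\{\omega\le\min(\mu,-W):V(\omega,u)<v\}$.

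To see this, note first that frequencies above $-W$ and the thermal width of $f$ contribute $o(1)$ to Eq. (4). Since $\partial_\omega V(\omega,u)\le-1$, a given site is resonant on an interval of length at most $4\kappa$. At the other $\omega\le-W$, the quantity $\pi^{-1}\arg g$ differs from the indicator of $V(\omega,u)<v$ by at most $A(\omega)/\kappa$. Finally $\int fA=n/N\to0$, and $\kappa$ is arbitrary.

The function $B^p$ vanishes for $v\le1/5$, is at most $v_+$, and has Lipschitz constant one in $v$. At $v=V(\omega,u)$ it equals $(\mu-\omega)_++o(1)$. Also $T\ln Z\to0$. The lower bound on $Z$ follows from $B\ge0$, and the upper bound from $P\{|v|\le1/5\}\to1$. Thus, uniformly for $v>1/5$,
$$
\frac{dP}{dv\,du}=v^{N-1}\exp\frac{-v^2/2\lambda+B^p(v,u)+o(1)}{T}. \tag{22}
$$

At fixed $u$, $\mathrm{Im}\,g$ is a Lorentzian in $v$. Its center is within $\kappa$ of $V(\omega,u)$ and its half-width is at most $\kappa$. Its integral over the resonant window thus lies between $\pi/2$ and $\pi$.

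By Eq. (18), $A(\omega)$ is therefore at most $C$ times the largest value of the density (22) on the resonant set. It is at least $c$ times the smallest value on the part of that set where $u$ is within $\kappa$ of a minimizer of $V(\omega,u)$. Since $\kappa$ is arbitrary,
$$
T\ln A(\omega)=-\frac{V(\omega)^2}{2\lambda}+(\mu-\omega)_++o(1)(1+|\omega|) \tag{23}
$$
uniformly for $\omega\le-W-\delta$.

Appendix A shows that
$$
c\,A^2\le K_\uparrow+K_\downarrow\le C(1+|\omega|)^6A^2 . \tag{24}
$$
Within constant factors, $f$ equals $e^{-(\omega-\mu)_+/T}$ and $-Tf'$ equals $e^{-|\omega-\mu|/T}$. To the accuracy of Eq. (23), the integrands for $n$ and for $\sigma$ below $-W-\delta$ are therefore
$$
\exp\frac{\mu-\omega-V(\omega)^2/2\lambda}{T}
\qquad\text{and}\qquad
\exp\frac{\mu-\omega-V(\omega)^2/\lambda}{T}.
$$

Frequencies above $-W-\delta$ contribute $\exp[(\mu+W+O(\delta))/T]$ to each integral. The upper bound holds because $A$ is bounded. The lower bound holds because the integral of $A$ over $|\omega+W|\le\delta$ stays bounded away from zero, and hence so does that of $A^2$.

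Laplace's method, followed by $\delta\to0$, now gives
$$
T\ln n=\mu-e_\lambda(p)+o(1),\qquad T\ln\sigma=\mu-e_{\lambda/2}(p)+o(1).
$$
Subtracting these proves Eq. (11) and completes the proof of Theorem 1. ∎

## V. Different Temperatures and Fields

In this section we prove Theorem 2. We need the following description of the band edge, which is proved in Appendix C.

**Lemma 2.** *For a nearly undistorted sequence $P_k$ there are $W_k\to W$ and $\delta>0$ such that, for large $k$ and $|\omega+W|\le\delta$,*
$$
c\sqrt{(\omega+W_k)_+}-C\Pi^{1/4}\le A(\omega)\le C\sqrt{(\omega+W_k)_+}+C\Pi^{1/4}.
$$
*Further, let $p_s=(1+s\varphi)p$ with $\varphi$ bounded and $\langle\varphi\rangle_p=0$. Then*
$$
W(p_s)\ge W(p)+s\langle\varphi\,\psi_M\rangle_p+o(s),\qquad
\psi_M(u)=\frac{(\mathbf a\cdot\mathbf w)\,g^p}{\langle(\mathbf a\cdot\mathbf w)(g^p)^2\rangle_p}\bigg|_{\omega=-W},
$$
*where $\mathbf a$ is the positive unit eigenvector of $M^p(-W)$.*

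### A. Absence of a continuous crossover

A continuous crossover would require an equilibrium state in which the polaron is degenerate with the band edge. We show that there is none.

**Lemma 3.** *If $\nu>0$, no minimizer of $\Phi$ has $E_\lambda(p)=-W(p)$.*

*Proof.* Suppose one does. Because $V>0$, the minimum in Eq. (9) is attained at some $\omega_*<-W$. Label the components so that $G^p_\uparrow\ge G^p_\downarrow$ there.

By Lemma 1, $\omega_*$ remains below the band of $p_s$ for small $s$. Differentiating Eq. (3) gives $\partial_s\mathbf G=(1-M^p)^{-1}\langle\varphi\,\mathbf wg^p\rangle_p$. Using $\omega_*$ as a trial frequency, we find
$$
E_\lambda(p_s)\le E_\lambda(p)-s\langle\varphi\,\psi_P\rangle_p+o(s),\qquad
\psi_P(u)=\frac{V}{\lambda}(\mathbf c\cdot\mathbf w)\,g^p\Big|_{\omega=\omega_*},
$$
where $\mathbf c=(1-M^p)^{-1}(1,0)^T$ has positive components.

This inequality and Lemma 2 give two upper bounds for $\Phi(p_s)$, both exact at $s=0$. The linear term of each must vanish for every $\varphi$. Hence $\psi_M-\psi_P$ is constant on a set of positive measure. Both functions are rational in $u$, so the difference is identically constant.

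The function $\psi_P$ is not constant. If it were, then $\mathbf c\cdot\mathbf w=\ell/g^p$ for some $\ell>0$. This gives $c_\alpha=\ell(-\omega_*-G^p_\alpha)$ and $M^p\mathbf c=\ell\,\mathbf G^p$, so that
$$
(1,0)=\ell\,(-\omega_*-2G^p_\uparrow,\ -\omega_*-2G^p_\downarrow).
$$
This contradicts $G^p_\uparrow\ge G^p_\downarrow$.

If $m=0$, the solution of Eq. (3) has $G^p_\uparrow=G^p_\downarrow$, and $g^p$ does not depend on $u$. Then $\mathbf a\propto(1,1)$ and $\psi_M$ is constant, which is a contradiction.

If $m\neq0$, write $1/g^p=\beta(1-\zeta u)$ with $\beta>0$. Equation (3) becomes
$$
2\beta^2\zeta=\Big\langle\frac u{1-\zeta u}\Big\rangle_p,\qquad
-\omega=\beta+\frac1{2\beta}\Big\langle\frac1{1-\zeta u}\Big\rangle_p .
$$
The first equation shows that $\zeta\ne0$ and that $\zeta$ determines $\beta$. By the second, $\zeta$ determines $\omega$, so $\zeta(\omega_*)\ne\zeta(-W)$. The nonconstant function $\psi_P$ has a pole at $u=1/\zeta(\omega_*)$, where $\psi_M$ is finite. This is again a contradiction. ∎

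### B. The two phases

Consider any sequence of equilibrium states with $n\to0$ and $(\tau,b)$ in the given compact set. Pass to a subsequence as in Theorem 1. Since $T\ln n\to0$, we have $\mu\to e_\lambda(p)$. By Lemma 3 there are two cases.

*The case $E_\lambda(p)<-W$.* The right side of Eq. (11) is positive, so $n\ln\rho$ has a positive finite limit. Because $\mu$ stays a finite distance below the band, almost all carriers lie below $-W-\delta$ for small $\delta$. Equations (21) and (17) then give $cn\le\Pi\le Cn$.

*The case $E_\lambda(p)>-W$.* Wherever $B^p>0$, Eq. (9) gives $v^2/2\lambda-B^p\ge E_\lambda+W>0$. Together with $B^p\le v_+$ and Eq. (4), this yields $\Pi\le e^{-c/T}$. By Section IV C, frequencies with $|\omega+W|>\delta$ make exponentially small contributions to $n$ and $\sigma$.

Put $\epsilon_F=\mu+W_k$. By Lemma 2 and Eq. (24), $n$ and $\sigma$ are within constant factors of
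$$
\int\sqrt{(\omega+W_k)_+}\;f\,d\omega\qquad\text{and}\qquad\int(\omega+W_k)_+(-f')\,d\omega ,
$$
apart from exponentially small errors. If $\epsilon_F/T$ were bounded above along a subsequence, we would have $n=O(T^{3/2})$, contrary to $n=T/\tau$. The carriers are therefore degenerate. It follows that $\epsilon_F$, and with it $\sigma$, is of order $n^{2/3}$.

If part (a) were false, there would be a sequence of states with $n\to0$ violating both alternatives, with constants $c\to0$ and $C\to\infty$. We have just shown that some subsequence satisfies one alternative with fixed constants. This proves part (a).

### C. Location of the phases

We need three bounds, valid for every $p$ when $\lambda\ge1$:
$$
W\ge1+m,\qquad W\le\sqrt{2(1+|m|)},\qquad E_\lambda\ge-2+\delta_F . \tag{25}
$$

For the first, multiply the identity $W=1/g^p+\mathbf w\cdot\mathbf G^p$, which holds at the edge, by $w_\uparrow$ and average. With $\bar w=(1+m)/2$, the Schwarz inequality gives
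$$
W\bar w\ge\bar w^2/G^p_\uparrow+\bar w^2G^p_\uparrow\ge2\bar w^2 .
$$

For the second, put $w_0=(1+|m|)/2$. Since $g^p\le1/V(\omega)$, we have $G^p_\alpha\le w_0/V$ and $\|M^p\|\le w_0/V^2$. At the edge $\|M^p\|=1$, so $V(-W)\le\sqrt{w_0}$. There is thus some $\omega\le-W$ with $V(\omega)=\sqrt{w_0}$. At that frequency $W\le-\omega\le V+w_0/V=2\sqrt{w_0}$.

For the third, use $\max_\alpha G^p_\alpha\le\min(1,1/V)$ to obtain
$$
\omega+V^2/2\lambda\ge V^2/2\lambda-V-\min(1,1/V).
$$
The right side decreases for $V\le1$, and its minimum over $V\ge1$ is $-2+\delta_F$.

Now let $\Lambda(x)=\ln(\sinh x/x)$, so that $\min_p[S-xm]=-\Lambda(x)$. The first bound in Eq. (25) gives
$$
\tau\min\Phi\le-1-\tau\Lambda\big((1+b)/\tau\big).
$$
The third shows that any $p$ with $E_\lambda<-W$ has $\tau\Phi\ge-2+\delta_F-\tau\Lambda(b/\tau)$. Such a $p$ cannot be a minimizer if
$$
\int_b^{1+b}\big[1-\Lambda'(x/\tau)\big]dx<\delta_F .
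$$
Since $1-\Lambda'(x)<1/x$, the integral is at most $\tau\ln(1+1/b)$. It decreases with $b$, and at $b=0$ it equals $\tau\ln[(2/\tau)/(1-e^{-2/\tau})]\le\tau\ln(1+2/\tau)$. This proves the criterion (14).

Next let $b=0$. For uniform $p$ one has $-\omega=V+1/(2V)$ with $V\ge1/\sqrt2$. Hence $W=\sqrt2$, $E_\lambda=-\sqrt2-\delta_P$ and $\tau\Phi=-\sqrt2-\delta_P$.

The inequality $\Lambda(x)\le x^2/6$ implies $S\ge3m^2/2$. By the second bound in Eq. (25), any $p$ with $e_\lambda=-W$ has
$$
\tau\Phi\ge\tfrac32\tau m^2-\sqrt2-\frac{|m|}{\sqrt2}\ge-\sqrt2-\frac1{12\tau}.
$$
Such a $p$ cannot be a minimizer if $\tau>1/(12\delta_P)$. This proves part (b).

For part (c) we have $\nu=0$, and the unique minimizer is $p\propto e^{yu}$. At $y=0$, $e_\lambda=-\sqrt2-\delta_P$. Also $e_{\lambda/2}=-\sqrt2$, because $\lambda/2<27/(8\sqrt2)$. At $y=1/\delta_F$ we have $1-m<\delta_F$, so Eq. (25) gives $e_\lambda=e_{\lambda/2}=-W$. Equation (11) now yields Eq. (15), and Theorem 2 is proved. ∎

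For the Corollary, choose $\tau_1$ satisfying Eq. (14) at $b=0$, and choose $\tau_2>1/(12\delta_P)$. At any fixed small $n$ the state is metallic near $T=\tau_1n$ and insulating near $T=\tau_2n$. By part (a) no other kind of state occurs in between. Let $T^*$ be the supremum of the temperatures in this interval at which there is a metallic equilibrium state. Every neighborhood of $T^*$ contains both kinds of state, which is the stated jump. The assertion about fields follows because $b=\tau/\delta_F$ satisfies Eq. (14). ∎

## VI. Conclusion

We have solved the MMS equations at low carrier density. Throughout a range of couplings whose endpoints differ by a factor $\sqrt2$, the crossover from metal to polaronic insulator becomes a discontinuous transition. The logarithm of the magnetoresistance grows as $1/n$, while the field required falls as $n$. The weak effects found by MMS at $n=0.75$ and $n=0.5$ are thus not representative of all $n\ne1$. The trend agrees with the cluster results of Ref. [6]. Superexchange, charge order and quenched disorder are not needed.

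At these densities the jump lies inside the ferromagnetic phase. If a zero-field minimizer with $E_\lambda<-W$ had $m=0$, it would have the same $e_\lambda$ as the uniform distribution, and so would itself be uniform. Stationarity would then force $\psi_P$ to be constant, which the proof of Lemma 3 excludes. The insulator therefore retains a magnetization at every finite $\tau$, although this vanishes as $\tau\to\infty$.

The results have several limitations.

First, we have not estimated $n_0$, and we make no quantitative claim for dopings near $x=0.3$. The two-orbital results concern a nearly empty or nearly full $e_g$ band. Dilute holes near one electron per site are covered only by the one-orbital model. We have also not shown that there is only one jump.

Second, like MMS we have considered only uniform states at fixed density. The minimum in Eq. (10) is concave in $\nu$. At $T\sim n$ a neutral system would therefore tend to phase separate, as is familiar in double exchange models [17]. Uniformity must be attributed to the long-range Coulomb interaction.

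Third, the theorems concern the dynamical mean field equations with strictly classical phonons. Quantum phonons will modify the activated transport [14]. In three dimensions magnetic polarons and Anderson localization will also matter at very low density. Whether the magnetoresistance remains unbounded when these are included is an open question.

## Appendix A: Properties of the Green Function

Equation (3) is a quadratic vector equation. The Perron-Frobenius bound below and the edge analysis of Appendix C follow ideas of Ajanki, Erdős and Krüger [18]. We give direct proofs because $v$ is unbounded here. All spin marginals are assumed to have densities.

*Existence.* For $\eta>1$, Eq. (3) is a contraction on the set $\mathrm{Im}\,G_\alpha\ge0$. The iterates starting from zero are analytic in $z$ and bounded by $1/\eta$. By Vitali's theorem they converge for all $\eta>0$. Each $g$ is the Stieltjes transform of a probability measure. Uniqueness for $\eta>1$ shows that $A$ depends weakly continuously on $P$. Expansion at large $z$ gives $\int\omega A=-\langle v\rangle$ and $\int\omega^2A\le\langle v^2\rangle+1$.

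*Uniform bounds.* Let $M=\langle\mathbf w\mathbf w^T|g|^2\rangle$. Then
$$
\mathrm{Im}\,\mathbf G=M\,\mathrm{Im}\,\mathbf G+\eta\langle\mathbf w|g|^2\rangle .
$$
Taking the scalar product with the positive leading eigenvector of $M$ shows that $\|M\|<1$. Since $w_\uparrow+w_\downarrow=1$, it follows that $\langle|g|^2\rangle\le2$, so $A$ is bounded.

The vector $\mathbf Y=\langle\mathbf w|g|\rangle$ obeys $\|\mathbf Y\|^2=\langle(\mathbf w\cdot\mathbf Y)|g|\rangle\le(\mathbf Y\cdot M\mathbf Y)^{1/2}\le\|\mathbf Y\|$. Hence
$$
\|\mathbf G\|\le\|\mathbf Y\|\le1 . \tag{A1}
$$

Along a nearly undistorted sequence,
$$
Y_\alpha\ge\Big\langle \frac{w_\alpha}{|v|+|z|+1}\Big\rangle\ge \frac{c}{1+|z|}.
$$
Thus $1-|G_\uparrow|^2\ge Y_\downarrow^2\ge c^2/(1+|z|)^2$, and likewise for $G_\downarrow$. Inserting this in Eq. (7) gives the upper bound in Eq. (24). The lower bound follows from Jensen's inequality, $K_\alpha\ge(\mathrm{Im}\,G_\alpha)^2$.

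*The undistorted band.* Let $v\equiv0$. For $\omega<-2$, Eq. (A1) gives $\sup|g|<1$, and so $\mathrm{Im}\,\mathbf G^p\to0$ with $\eta$. Thus $W\le2$.

Below $-W$ the components of $\mathbf G^p$ are real, positive and increasing. Averaging $1=g(-\omega-\mathbf w\cdot\mathbf G^p)$ gives
$$
-\omega=\frac{1+\|\mathbf G^p\|^2}{G^p_\uparrow+G^p_\downarrow}\ge\sqrt2 ,
$$
so $W\ge\sqrt2$. Equation (8) follows. The function $g^p=1/V(\omega,u)$ is positive, strictly increasing in $\omega$, and continuous up to $-W$. Therefore $\|M^p(\omega)\|<\|M^p(-W)\|\le1$ for $\omega<-W$.

*Uniqueness on the real axis.* At $\omega\le-W$, let $\mathbf G'$ be any solution of the undistorted equation with $\|\mathbf G'\|\le1$ and $\|M'\|\le1$. Subtracting the two equations gives
$$
\mathbf G^p-\mathbf G'=\langle\mathbf w\mathbf w^Tg^pg'\rangle(\mathbf G^p-\mathbf G').
$$
With $d_\alpha=|G^p_\alpha-G'_\alpha|$, this implies
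$$
\|\mathbf d\|^2\le\big\langle(\mathbf w\cdot\mathbf d)^2g^p|g'|\big\rangle
\le\|\mathbf d\|^2-\tfrac12\big\langle(\mathbf w\cdot\mathbf d)^2(g^p-|g'|)^2\big\rangle .
$$
If $\mathbf d\ne0$, then $|g'|=g^p$ almost surely, and so $|G'_\alpha|\le G^p_\alpha$. But then $1/|g'|\ge-\omega-\mathbf w\cdot\mathrm{Re}\,\mathbf G'\ge1/g^p$, with equality only if $\mathbf G'=\mathbf G^p$. Hence $\mathbf d=0$.

*Convergence.* Let $g_0=(-z-\mathbf w\cdot\mathbf G)^{-1}$. Since $g-g_0=vgg_0$,
$$
\|\mathbf G-\langle\mathbf wg_0\rangle\|\le\frac{\sqrt{2\langle v^2\rangle}}{|z|-1}\qquad(|z|>1).
$$
Take a nearly undistorted sequence and points $z_k\to\omega\le-W$ in the upper half plane. Every limit point of $\mathbf G_k(z_k)$ solves the undistorted equation. It has $\|M\|\le1$, as one sees by restricting the average in $M$ to small $|v|$. By uniqueness,
$$
\mathbf G_k(z_k)\to\mathbf G^p(\omega). \tag{A2}
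$$
Both functions are $O(1/|z|)$ at infinity, so Eq. (16) follows.

Finally, $\|M^p(-W)\|=1$. Otherwise the implicit function theorem would give a real analytic solution near $-W$. By Eq. (A2) it would coincide with $\mathbf G^p$, and $-W$ would not belong to the spectrum.

## Appendix B: The Variational Principle

*Counting states.* We have the identity
$$
\int A(\epsilon)\ln(\epsilon-z)\,d\epsilon=-\langle\ln g\rangle+\tfrac12\mathbf G\cdot\mathbf G , \tag{B1}
$$
which is a form of Lloyd's formula [19]. By Eq. (3) the right side is stationary in $\mathbf G$. Both sides therefore have $z$-derivative $-\langle g\rangle$, and they agree as $z\to i\infty$. The imaginary part of Eq. (B1) gives Eq. (20).

*Proof of Eq. (17).* For $\omega\le-5$, sites with $v\le|\omega|/2$ have $|g|^2\le1/2$. On these sites $\mathrm{Im}\,g\le(\eta+\mathrm{Im}\langle g\rangle)/2$. Therefore
$$
\mathrm{Im}\langle g\rangle\le\eta+2\langle\mathbf 1_{v>|\omega|/2}\,\mathrm{Im}\,g\rangle ,
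$$
and hence $\int_{-\infty}^{-5}\omega^2A\le8\langle v^2\rangle$.

Note that $\int f\mathcal N=T\int A\ln(1+e^{(\mu-\omega)/T})$. Insert $\mu=-R$, with $R\ge5$, in Eq. (5), and use $(|\omega|-R)_+\le\omega^2/4R$. This gives
$$
F_{el}\ge-Rn-2N\langle v^2\rangle/R-NT\ln2 .
$$
The Gibbs inequality applied to $v^2/4\lambda T$ gives $\langle v^2\rangle\le4\lambda T(I+\ln2)$. With $R=\max(5,32\lambda)$ we obtain
$$
F\ge\tfrac12TI-C(n+T+h). \tag{B2}
$$
On the other hand $F[P_0]\le0$, because $T\ln(1+e^{x/T})\ge nx/N$ and $\int\omega A=0$ for $P_0$. This proves Eq. (17).

*Existence of minimizers.* By Eq. (B2), a minimizing sequence has bounded $I$ and $\langle v^2\rangle$, and hence a weak limit point. The functional $I$ is lower semicontinuous. At fixed $\mu$ the integral in Eq. (5) is continuous, because $A$ converges weakly with bounded second moment. Thus $F_{el}$ is also lower semicontinuous, and the limit is a minimizer.

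*The mean field equation.* Let $P$ be a minimizer, and let $\tilde P$ be the right side of Eq. (4) evaluated with the Green function of $P$. It is normalizable, because $\arg g\le\pi A$ for $\omega<-|v|-2$ implies $0\le B\le|v|+\text{const}$.

Put $P_s=(1-s)P+s\tilde P$. By stationarity in $\mathbf G$, the $s$-derivative of Eq. (B1) is $-\int\ln g\;d(\tilde P-P)$. Taking the imaginary part and integrating against $f$ gives $\partial_sF_{el}=-\int B_N\,d(\tilde P-P)$ at $s=0$. The interchanges are justified by $0\le\arg g\le\pi$ and the tail bound just quoted. Convexity of $I$ then gives
$$
F[P_s]-F[P]\le-sT\int\ln(P/\tilde P)\,dP+o(s).
$$
The integral is positive unless $P=\tilde P$, so minimality implies Eq. (4).

## Appendix C: The Band Edge

Here we prove Lemma 2. Write Eq. (3) as
$$
\mathbf G-\boldsymbol\Psi_k(\mathbf G,z)=\mathbf R,
$$
where $\boldsymbol\Psi_k$ is the contribution of sites with $|v|\le1/5$. The Schwarz inequality gives $\|\mathbf R\|\le\sqrt{2\Pi}$.

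By Eq. (8), $\boldsymbol\Psi_k$ is analytic in a fixed neighborhood of $(\mathbf G^p(-W),-W)$. It is real for real arguments and converges uniformly to the corresponding undistorted function. By Eq. (A2), the solution lies in this neighborhood when $k$ is large and $|\omega+W|$ is small.

The matrix $M^p(-W)$ has positive entries, so its eigenvalue $1$ is simple. Also $\mathbf a\cdot\langle\mathbf w(g^p)^2\rangle_p>0$. The implicit function theorem therefore expresses $z$ and $\mathbf G$ in terms of $\xi=\mathbf a\cdot(\mathbf G-\mathbf G^p(-W))$ and $\mathbf R$:
$$
z=Z_k(\xi)+O(\Pi^{1/2}),\qquad \mathbf G=\boldsymbol\Gamma_k(\xi)+O(\Pi^{1/2}).
$$
The functions $Z_k$ and $\boldsymbol\Gamma_k$ are analytic, real for real $\xi$, and convergent as $k\to\infty$. Differentiating the limiting equation twice and projecting on $\mathbf a$ gives
$$
Z'(0)=0,\qquad\boldsymbol\Gamma'(0)=\mathbf a,\qquad
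Z''(0)=-\frac{2\langle(\mathbf a\cdot\mathbf w)^3(g^p)^3\rangle_p}{\langle(\mathbf a\cdot\mathbf w)(g^p)^2\rangle_p}<0 .
$$

Thus $Z_k$ has a nondegenerate real critical point, with critical value $-W_k\to-W$. We may write $Z_k=-W_k-\chi^2$ in a real analytic coordinate $\chi$. On the real frequency axis $\chi^2=-(\omega+W_k)+O(\Pi^{1/2})$, so
$$
|\mathrm{Im}\,\chi|=\sqrt{(\omega+W_k)_+}+O(\Pi^{1/4}).
$$
As a function of $\chi$, the sum $\Gamma_{k\uparrow}+\Gamma_{k\downarrow}$ is real analytic with derivative bounded away from zero. The modulus of its imaginary part is therefore within constant factors of $|\mathrm{Im}\,\chi|$. This proves the bounds on $A$.

For the undistorted family $p_s$ we have $\Pi=0$, and the critical value $-W_s$ is analytic in $s$. Since $A>0$ just above $-W_s$, we have $W(p_s)\ge W_s$. Differentiating Eq. (3) with respect to $s$ at $\xi=0$ and projecting on $\mathbf a$ gives $\partial_sW_s=\langle\varphi\,\psi_M\rangle_p$ at $s=0$. ∎
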